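\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\AF{{\mathbf A}}
\def\Q{{\mathcal Q}}
\def\fa{{\mathfrak a}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fe{{\mathfrak e}}
\def\fj{{\mathfrak j}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fs{{\mathfrak s}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ini}{in}
\let\epsilon\varepsilon
\let\phi=\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
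\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Prescribing the semigroup of a valuation of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS classification: Primary: 13A18. Secondary: 13A30, 13D45, 06F05}

\begin{abstract}
We prove an existence theorem for valuations on polynomial rings with a prescribed semigroup, which need not be finitely generated. It classifies the semigroups of discrete rank two valuations with distinct centers on noetherian local domains of unrestricted dimension: well ordering is the only constraint. For finitely generated value groups $(\ZZ\times\Phi)_{\rm lex}$ of any rank at least two, it shows that every subadditive function is the tilde function, in the sense of Cutkosky and Teissier, of a valuation on a regular local ring whose dimension depends only on $\Phi$. It also shows that in a fixed dimension the number of new generators of a value semigroup can be prescribed at every level.
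\end{abstract}

\maketitle

Consider a valuation $\nu$ which dominates a noetherian local domain $R$. Its semigroup
$$
S^R(\nu)=\{\nu(f)\mid f\in R\setminus\{0\}\}
$$
indexes the valuation ideals of $R$ and grades the associated graded ring $\gr_\nu(R)$. Cutkosky and Teissier \cite{CT1}, \cite{CT2} ask which semigroups arise in this way. We recall two kinds of necessary conditions.
\begin{enumerate}
\item[1.] The semigroup is well ordered and has finite rational rank \cite[Appendices 2 and 3]{ZS}.
\item[2.] The number of its elements in suitable regions of the value group grows at most polynomially. This is proved in \cite{C} and \cite{CDK} in rank one, and in \cite{CT2} in all ranks.
\end{enumerate}

Sufficient conditions are scarcer. A finitely generated semigroup is realized on its semigroup algebra. The semigroups which occur on regular local rings of dimension two were determined by Spivakovsky \cite{Sp} and, for arbitrary residue fields, by Cutkosky and Vinh \cite{CV}. In more variables, Moghaddam \cite{Mo} and Kashcheyeva \cite{Ka} realize families of semigroups whose generators satisfy arithmetic conditions modelled on those for plane branches. Teissier \cite{Te} gives valuations of $k[x,y,z]$ with group $(\ZZ^2)_{\rm lex}$ in which each generator lies outside the cone of the preceding ones, and \cite[Section 2]{CT2} exhibits wild behavior in rank two. The absence of any general sufficient condition, even for subsemigroups of $\QQ^2$, is pointed out in the introduction to \cite{CT1}.

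We prove a sufficient condition which places no restriction on the position of the generators, on their rate of appearance, or on the relations among them. Let $\Phi\ne0$ be a finitely generated totally ordered abelian group, and let $S$ be a semigroup of nonnegative elements generating $(\ZZ\times\Phi)_{\rm lex}$. Write $S_j$ for the set of its elements with first coordinate $j$. Our main result, Theorem \ref{main}, is the following.

\medskip\noindent
\textit{Suppose that $S_0$ is finitely generated and spans a subgroup of finite index in $\Phi$, and that each $S_j$ is a finite union of translates of $S_0$. Then $S$ is the semigroup of a valuation dominating a localized polynomial ring, with trivial residue field extension.}
\medskip

For $\Phi=\ZZ$ these hypotheses hold as soon as $S$ is well ordered and $S_0\neq\{0\}$. This solves the problem of Cutkosky and Teissier for discrete valuations of rank two whose two centers are distinct (Corollary \ref{rank2}). We do not solve it in rank one, or when the centers coincide.

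\medskip\noindent
$\bullet$ \textit{Semigroups contain $0$. The unit ideal has infinite height. The ground field $k$ is algebraically closed.}
\medskip

It is not hard to produce elements with given values, by a recursion in the style of MacLane's key polynomials \cite{M} and of Teissier's example. The difficulty is that cancellations among these elements produce further values. To exclude these, we map all initial forms to a finitely generated algebra, called a test algebra, whose values are known to lie in $S$. Membership in a test algebra can be checked in codimension one, and there only one step of the recursion is visible at a time.

In Section 1 we show that any element of $S$ can be adjoined to a test algebra without increasing its dimension. In Section 2 we use this bound, through a generic projection, to carry out the recursion in a fixed number of variables. In Section 3 we show that the tilde function of \cite{CT2} can be any subadditive function (Theorem \ref{tilde}), and that the number of generators at each level is arbitrary (Example \ref{many}).

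\section{Test algebras of bounded dimension}

In this section and the next, $\Gamma=(\ZZ\times\Phi)_{\rm lex}$ and $S$ satisfy the hypotheses stated in the introduction. We call the first coordinate $|\gamma|$ of $\gamma\in\Gamma$ its \textit{level}. Let $\Phi_0$ be the group generated by $S_0$. We assume that $[\Phi:\Phi_0]$ is invertible in $k$.

Let $H=\Gamma/\Phi_0$, let $T$ be the image of $S$ in $H$, and let $S(h)$ be the preimage in $S$ of $h\in T$. It is a finite union of translates of $S_0$. Nonzero elements of $T$ have positive level, and any two of them have a common positive multiple. If $0\ne h_1\in T$, then $H/\ZZ h_1$ is finite, so $T$ is a finite union of translates of $\NN h_1$. We may thus fix nonzero generators $h_1,\ldots,h_r$ of $T$, and elements $\gamma_i\in S(h_i)$. Let $q$ be the rational rank of $\Phi$, and set
$$
n_0=\max\{r,q+1\},\qquad \delta=n_0+q+2.
$$
Choose nonzero generators $\theta_1,\ldots,\theta_e$ of $S_0$, with repetitions if necessary so that $e\ge 2\delta+r$. With $\theta=\sum\theta_i$ we have
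\begin{equation}\label{deep}
\eta+N\theta\in S_0\setminus\{0\}\quad\text{for every $\eta\in\Phi_0$ and $N\gg0$.}
\end{equation}
In particular the multiples of $\theta$ are cofinal in $\Phi$.

Let $k((t^\Gamma))$ be the field of series with well ordered support, with its valuation $\ord$. Let $\Lambda_h$ be the space of series supported in the well ordered set $S(h)$, and let $\Lambda=\bigoplus_{h\in T}\Lambda_h$. This is a graded ring.

The \textit{embedding codimension} of a local ring is its embedding dimension minus its dimension. On a $k$-variety it is upper semicontinuous, and it is preserved by smooth morphisms.

\begin{definition}
A \textit{marked algebra} is a finitely generated graded $k$-domain $G=\bigoplus_{h\in T}G_h$ with a graded $k$-homomorphism $\psi:G\to\Lambda$ whose image contains $t^\theta$ and $t^{\gamma_1}$ and lies in the fraction field of $k[\Gamma]$. A \textit{morphism} is a graded homomorphism commuting with $\psi$. We write $G_+=\bigoplus_{h\ne0}G_h$ and
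$$
\fp=G_0\cap\ker\psi,\qquad \fm=\{g\in G_0\mid\ord\psi(g)>0\}.
$$
A \textit{test algebra} is a marked algebra with an ideal $I\subset G_0$, not contained in $\fp$, such that $O=\Spec G_0\setminus V(I)$ has the following properties.
\begin{enumerate}
\item[(T1)] $O$ is Cohen-Macaulay, is regular at $\fp$, and has embedding codimension at most $r$ at its points of codimension one.
\item[(T2)] On $O$, the sheaves $G_h$ are invertible and the products $G_h\otimes G_{h'}\to G_{h+h'}$ are isomorphisms.
\item[(T3)] $\hgt IG\ge3$ and $G=H^0(O,G)$.
\item[(T4)] $\dim G/\fm G\le n_0$.
\end{enumerate}
We denote by $\Q$ the set consisting of $\fp$ and the height one primes of $G_0$.
\end{definition}

In a marked algebra, $\fm$ is a maximal ideal strictly containing $\fp$, and
$$
\dim G/\ker\psi\le q+1,\qquad \dim G_0/\fp\le q.
$$
We extend $\psi$ to the local ring of $G$ at $\ker\psi$, with values in $k((t^\Gamma))$. Inverting an element of $G_0\setminus\fm$ preserves all the conditions of the definition. We call this \textit{shrinking}.

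Suppose that $G$ is a test algebra. By (T2), locally over $O$ it is finite and free over the polynomial ring in a generator of $G_{h_1}$. Hence $\dim G=\dim G_0+1$, and over $O$ the ring $G$ is flat and Cohen-Macaulay. Locally, the complement of $V(G_+)$ is obtained from $O$ by adjoining an invertible variable and roots of units, of orders invertible in $k$. It is therefore smooth over $O$. Finally, (T3) gives $\hgt I\ge2$. Thus $\Q\subset O$, and by (T1)--(T3),
\begin{equation}\label{hartogs}
G=\bigcap_{\fq\subset G_0,\ \hgt\fq=1}G_\fq.
\end{equation}

Our source of test algebras is the adjunction of variables of negative degree, a device familiar from the construction of flips \cite{Th}.

\begin{lemma}\label{flip}
Suppose that $D$ is a marked algebra with $\dim D/\fm D\le n_0$, and that $I\subset D_0$ is an ideal with $I\not\subset\fp$ and $\hgt ID\ge3$. Let $X=\Spec D\setminus V(ID_+)$. Suppose that $X$ is Cohen-Macaulay, is regular at $\ker\psi$, and has embedding codimension at most $r$ in codimension one. Suppose also that
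$$
\psi(H^0(X,\mathcal O_X)_h)\subset\Lambda_h\quad\text{for all }h\in T.
$$
Then there is an injective morphism from $D$ to a test algebra $G$ such that the part of $\Spec G\setminus V(G_+)$ lying over $O$ is $X\times Z$, where $Z=(\AF^3\setminus\{0\})^r$.
\end{lemma}

\begin{proof}
Take variables $z_{il}$ of degree $-h_i$, for $1\le i\le r$ and $1\le l\le3$. The ring $E=\bigoplus_{h\in T}D[z]_h$ is the degree zero part of $D[z]\otimes k[-T]$, so it is finitely generated. It is spanned by terms $gz^n$ with $g\in D$ homogeneous. Call a term \textit{full} if for every $i$ it involves some $z_{il}$. Let $I_1\subset E_0$ be the ideal generated by the full terms of degree zero, and let $O=\Spec E_0\setminus V(II_1)$.

If $b$ is a full term of degree zero, then $D[z][1/b]$ has a unit in every degree. Hence $E[1/b]$ satisfies (T2), and $\Spec D[z][1/b]$ is the complement of $V(E_+)$ in $\Spec E[1/b]$. The open subsets $cb\ne0$ of $\Spec D[z]$, with $c\in I$, have union $X\times Z$. We obtain a smooth surjection $X\times Z\to O$, and $\dim E=\dim D+3r$.

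For a term $gz^n\in E$ with $n\ne0$, there are integers $0<M'\le M$ such that the first factor in
\begin{equation}\label{power}
(gz^n)^M=(g^{M'}z^{Mn})\,g^{M-M'}
\end{equation}
has degree zero. So a prime of $E$ containing $I_1$ contains all full terms, and therefore contains one of the ideals $(z_{i1},z_{i2},z_{i3})\cap E$. These have height at least three, since their quotients embed in polynomial rings over $D$ in $3r-3$ variables. Outside $V(I_1)$, the ideal $IE$ has height at least three by flatness. Thus $\hgt II_1E\ge3$. It follows that
$$
G=H^0(O,E)=\bigoplus_{h\in T}\left(H^0(X,\mathcal O_X)[z]\right)_h
$$
lies in the normalization of $E$, and so is finite over $E$. With the ideal $II_1G_0$, it satisfies (T2) and (T3).

Set $\psi(z_{il})=t^{N\theta-\gamma_i}$. The algebra $G$ is generated by finitely many elements $gz^n$, where $g\in H^0(X,\mathcal O_X)$ has degree $h'\in T$. The support of $\psi(g)$ lies in $S(h')$, a finite union of translates of $S_0$. By (\ref{deep}), for $N\gg0$ each of these generators is mapped into $\Lambda$, and has positive order if $n\ne0$. Fix such an $N$. Then $G$ is marked, and (T1) descends from $X\times Z$.

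The ideal $\fm$ of $G_0$ contains the ideal $\fm$ of $D_0$ and all terms of degree zero with $n\neq0$. By (\ref{power}), the quotient of $E$ by these elements is, up to nilpotents, a quotient of $D/\fm D$. Since $G$ is finite over $E$, this proves (T4).
\end{proof}

The next lemma is a restriction theorem of Lefschetz type. We use Grothendieck's finiteness theorem \cite[Theorem 9.5.2]{BS}: for an ideal $\fa$ of an affine domain $G$, the module $H^2_\fa(G)$ is finitely generated if
$$
\operatorname{depth}G_{\mathfrak P}+\hgt((\fa+\mathfrak P)/\mathfrak P)\ge3
$$
for all primes $\mathfrak P\not\supset\fa$. We also use Bertini's theorem \cite[Section 6]{J}: if a morphism from an irreducible $k$-variety to a projective space has image of dimension at least two, then the preimage of a general hyperplane is irreducible.

\begin{lemma}\label{cut}
Suppose that $G$ is a test algebra with $\dim G_0>\delta$, and that $J\subset G$ is an ideal of height at least two. Then there is a morphism to a test algebra $G'$ with $\dim G'_0=\dim G_0-1$ and $\hgt JG'\ge2$.
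\end{lemma}

\begin{proof}
The fibers of $\Spec G\to\Spec G_0$ are cones. After shrinking they all have dimension at most $n_0$, so that
\begin{equation}\label{base}
\dim G/\fp G\le n_0+q\le\dim G-4.
\end{equation}
Since $G$ is Cohen-Macaulay over $O$ and $\hgt IG\ge3$, the module $W=H^1(O,G)=H^2_{IG}(G)$ is finitely generated. Its submodule $W'=H^0_\fp(W)$ is killed by $(\fp+I)^N$ for some $N$. Multiply a finite set of generators of $(\fp+I)^N\fp$ by $1$ and by a finite set of algebra generators of $G_0$, and let $f$ be a general $k$-linear combination of these products.

The base locus of this linear system is $V(\fp)$, so $f$ avoids any given finite set of primes not containing $\fp$. We apply this to the associated primes of $W$, to the minimal primes of $IG$ and of $J$, and to the components of the loci in $O$ where the embedding codimension is positive or exceeds $r$. At a closed point $\xi\notin V(\fp)$, the linear system maps onto $G_0/\fm_\xi^2$, which has dimension greater than $\dim G_0$. Hence $f$ lies in no such $\fm_\xi^2$, and passing to $V(f)$ does not change the embedding codimension at these points. Moreover $f\notin\fp^2(G_0)_\fp$. Since $\dim V(\fp)\le q\le\delta-2$, the scheme $O'=O\cap V(f)$ satisfies (T1) and is generically regular.

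By Bertini's theorem and (\ref{base}), $\Spec G/fG$ is irreducible. Over $O$ it is Cohen-Macaulay and generically reduced, hence integral. Let $G'=H^0(O,G/fG)$, and let $\overline G$ be the image of $G$ in this domain. By the choice of $f$ and (\ref{base}), we have $\hgt I\overline G\ge3$ and $\hgt J\overline G\ge2$. Thus $G'$ lies in the normalization of $\overline G$ and is finite over it. The assertions on dimension and heights follow, as do (T2)--(T4), once we know that $G'$ is marked.

The map $\psi$ is defined on $G'$, since $\fp\in O$ and $f\in\fp$. We show that $\psi(G')=\psi(G)$. Given $g\in G'$, choose lifts $g_i$ on an affine cover of $O$, and write $g_i-g_j=f\eta_{ij}$. The class of the cocycle $\eta$ in $W$ is killed by $f$. As $f$ is a nonzerodivisor on $W/W'$, this class lies in $W'$. Write $f=\sum a_sf_s$ with $a_s\in(\fp+I)^N$ and $f_s\in\fp$. Then $a_s\eta_{ij}=g_{si}-g_{sj}$ for suitable local sections $g_{si}$. The sections
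$$
g_i-\sum_s f_sg_{si}
$$
glue to an element of $H^0(O,G)=G$. Evaluating on an open set of the cover which contains $\fp$, we see that its image under $\psi$ is $\psi(g)$.
\end{proof}

\begin{proposition}\label{adjoin}
Suppose that $G$ is a test algebra with $\dim G_0=\delta$, that $J\subset G$ has height at least two, and that $\gamma\in S(h)$ with $h\ne0$. Then there is a morphism to a test algebra $G'$ such that $\dim G'_0=\delta$, $\hgt JG'\ge2$ and $t^\gamma\in\psi(G'_h)$.
\end{proposition}

\begin{proof}
Consider the following finitely many primes of $G$: the zero ideal, the minimal primes of $\fm G$ of dimension greater than $q$, and the singular height one primes other than $G_+$. None contains $G_+$ or $\ker\psi$. For each of them, choose a homogeneous element of $G_+\cap\ker\psi$ outside it. Suitable powers of these elements have a common degree $Mh$. A general linear combination of the powers is an element $g\in G_{Mh}\cap\ker\psi$ avoiding all these primes. Let
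$$
D=G[u,a]/(au^M-g)\subset G[u,u^{-1}],
$$
where $u$ has degree $h$ and $a$ has degree zero. Set $\psi(u)=t^\gamma$ and $\psi(a)=0$. We verify the hypotheses of Lemma \ref{flip} for $D$ and $ID_0$.

The $G$-module $D$ is free, so $\hgt ID\ge3$. The choice of $g$ gives $\dim G/(\fm,g)\le n_0-1$. Hence $D/(\fm,a)=(G/(\fm,g))[u]$ has dimension at most $n_0$.

The scheme $X$ is Cohen-Macaulay, and it is regular at $\ker\psi$ because $D[1/u]=G[u,u^{-1}]$. A codimension one point of $X$ lies over a prime of $G$ of height at most one. At any such prime $G$ has embedding codimension at most $r$. This follows from (T1) if the prime is not $G_+$. At $G_+$ it holds because the generic fiber of $G$ over $G_0$ is generated by $r$ elements. This treats the points where $u\ne0$. If $u$ vanishes at the point, the prime below it contains $g$ and is not $G_+$. So $G$ is regular there, and the hypersurface $X$ has embedding codimension at most one.

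Restricting to $u\ne0$ and using (T3), we get $H^0(X,\mathcal O_X)\subset G[u,u^{-1}]$. This subring is graded by the exponent of $u$. If $c\in G$ and $i\ge0$, then $\psi(cu^i)\in\Lambda$. If $i<0$ and $cu^i$ is regular on $X$, then $c$ vanishes at the point of $X$ defined by $u$ and $G\cap\ker\psi$. In that case $\psi(cu^i)=0$.

Let $G''$ be the test algebra given by Lemma \ref{flip}. A height one prime of $G''$ is either $G''_+$, which contracts to $G_+$, or a point of $X\times Z$, which is flat over $G$. It contracts to a prime of height at most one, so $\hgt JG''\ge2$. We conclude by applying Lemma \ref{cut} repeatedly.
\end{proof}

\section{Valuations with a prescribed semigroup}

Let
$$
B=k[x_1,\ldots,x_e],\qquad P=B[v,y_1,\ldots,y_r,y'_1,\ldots,y'_r],
$$
and let $K$ be the fraction field of $B$. We grade $P$ by $T$, giving $x_i$ and $v$ degree zero, and $y_i$ and $y'_i$ degree $h_i$. It is then also graded by level. For each $h\in T$ fix a monomial $Q_h$ of degree $h$ in the $y_i$, and let $Q'_h$ be the same monomial in the $y'_i$. For a prime $\fs$ of $B$ we write $P_\fs=P\otimes_BB_\fs$.

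\begin{definition}
A \textit{system of poles} is a finite family of triples $(\sigma_i,\rho_i,p_i)$ with
$$
p_i=(\alpha_i+\rho_iv)Q_{h(i)}+\beta_iQ'_{h(i)},\qquad \sigma_i,\rho_i,\alpha_i,\beta_i\in B,\quad h(i)\in T,
$$
together with an ideal $\fj\subset B$ contained in each $(\sigma_i,\rho_i)$ and in each $(\sigma_i,\sigma_j)$ with $i\ne j$. We put $\Delta=\prod\sigma_i$.

A \textit{witness} for the system is a graded $k$-homomorphism $\phi:P\to G$ to a test algebra with $\dim G_0=\delta$ which has the following properties, where $\chi=\psi\circ\phi$.
\begin{enumerate}
\item[(W1)] $\chi(\Delta)$, $\chi(\fj)$ and the $\chi(y_i)$ are nonzero.
\item[(W2)] $\phi(p_i)\in\phi(\sigma_i)G$ for all $i$.
\item[(W3)] No height one prime of $G_0$ contains $\phi(\fj)$ or one of the ideals
$$
\fd_i=\phi(\Delta)G_0+\Ann_{G_0}(G_{h_i}/\phi(y_i)G_0).
$$
\end{enumerate}
\end{definition}

The height one primes of $G$ which meet $G_0$ nontrivially are the generic points of the fibers over the height one primes of $G_0$. Given (W1), condition (W3) therefore says that the image of the ideal $\fj\cdot(\Delta,y_1\cdots y_r)$ generates an ideal of height at least two in $G$. Hence Proposition \ref{adjoin} lets us enlarge the target of a witness without changing $\chi$.

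The empty system, with $\fj=B$, has a witness with $\chi(x_i)=t^{\theta_i}$. To see this, apply Lemmas \ref{flip} and \ref{cut} to $D=k[x,y]$, with $I=D_0$, $\psi(x_i)=t^{\theta_i}$ and $\psi(y_i)=t^{\gamma_i}$. Then send $v$ to $0$ and $y'_i$ to $y_i$.

\begin{lemma}\label{values}
Given a system of poles with a witness, let
$$
A=\bigcap_{\fs\not\supset\fj}P_\fs[\,p_i/\sigma_i\text{ for all }i\,]\subset P\otimes_BK.
$$
Then $\chi$ extends to $A$, and $\chi(A)\subset\Lambda$.
\end{lemma}

\begin{proof}
For $\fq\in\Q$, the prime $\fs=B\cap\phi^{-1}(\fq)$ does not contain $\fj$. By (W2), $\phi$ extends to a map $P_\fs[p_i/\sigma_i]\to G_\fq$. These extensions agree on $A$, as maps to the fraction field of $G$. So $\phi(A)\subset G$ by (\ref{hartogs}).
\end{proof}

Two series supported in the same level are \textit{close} if the order of their difference is large in that level. The series supported in a given level form a complete space, in which those supported in $S$ form a closed subspace. Products and quotients are continuous. We say that two graded maps $P\to\Lambda$ are close if they are close on each variable.

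\begin{lemma}\label{move}
After shrinking, a witness $\phi$ can be replaced by a witness for the same system, with $\chi$ arbitrarily close to the original one, which satisfies whichever of the following conditions we choose.
\begin{enumerate}
\item[a)] $\chi$ is injective on the polynomials of total degree at most a given number $m$.
\item[b)] For all $\fq\in\Q$, the ring $C=\phi(B)$ satisfies $C_{\fq\cap C}=(G_0)_\fq$, and $\phi(Q_h)$ and $\phi(Q'_h)$ generate $(G_h)_\fq$ for all $h\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a large $\lambda\in\Phi$ with $\lambda\geq\theta$, and put
$$
\fn=\{g\in G_0\mid\ord\psi(g)>\lambda\},\qquad \fe=\phi(\fj)\fd_1\cdots\fd_r.
$$
We have $\fp\subsetneq\fn\subset\fm$ and $\hgt\fp\geq2$. Thus neither $\fn$ nor $\fe$ lies in a prime of $\Q$. We will change the image of each variable by an element of $\fn G$. This keeps $\chi$ close and preserves (W1).

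Condition (W3) is preserved if the $\phi(x_i)$ are changed by elements of $\fn\fe$ and the $\phi(y_i)$ are multiplied by units. Indeed, if $\fa$ is one of the ideals in (W3) and $\fa'$ is its replacement, then $\fa\subset\fa'+\fm\fa$. By Nakayama's lemma, $\fa\subset\fa'$ after shrinking.

a) Choose $g\in\phi(\Delta)\fn\fe$ outside $\fp$. Add $g^N$ to the images of the variables of degree zero, and add $g^N\phi(y_i)$ to those of $y_i$ and $y'_i$. We use a separate exponent $N\ge1$ for each variable. Each $\phi(\sigma_i)$ is multiplied by an element of $1+\fm$, and each $\phi(p_i)$ changes by a multiple of $\phi(\Delta)$. So we have a witness after shrinking.

Let $f\neq0$ be a $T$-homogeneous polynomial of total degree at most $m$. The new $\chi(f)$ is obtained by substituting the series $\psi(g)^N$ into a nonzero polynomial of degree at most $m$. The coefficients of that polynomial have the level of $f$, and lie in a finite dimensional $k$-space independent of $f$ and of the exponents. Their orders thus lie in a fixed finite set. If the exponents are large and increase fast enough, the nonzero terms have distinct orders, so $\chi(f)\ne0$. This is the gap argument used in \cite{CT1} to construct transcendental series.

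b) There are finitely many $\fq\in\Q$ at which some $\phi(y_i)$ fails to generate $G_{h_i}$, and none of them contains $\phi(\Delta)\fn$. By adding to each $\phi(y'_i)$ a general element of $\phi(\Delta)\fn G_{h_i}$, we make it a generator at all of them. This preserves (W2) and gives the second assertion. We now keep the images of the $y_i$ and $y'_i$ fixed.

Consider the map of finitely generated $G_0$-modules
$$
\Theta:G_0\oplus U\to U=\bigoplus_iG_{h(i)},\qquad (w_0,(w_i))\mapsto\big(\phi(\sigma_i)w_i-\phi(\rho_iQ_{h(i)})w_0\big)_i.
$$
Condition (W2) says that the equation
\begin{equation}\label{linear}
\Theta(w_0,(w_i))=\big(\phi(\alpha_iQ_{h(i)}+\beta_iQ'_{h(i)})\big)_i
\end{equation}
has a solution with $w_0=\phi(v)$. A prime $\fq\in\Q$ contains at most one $\phi(\sigma_i)$. If it contains one, then $\phi(\rho_iQ_{h(i)})$ generates $(G_{h(i)})_\fq$ by (W3). So $\Theta$ is surjective at $\fq$, and the annihilator $\fa$ of its cokernel lies in no prime of $\Q$.

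Change the $\phi(x_i)$ by arbitrary elements of $\fn\fa\fe$, and let $\Theta'$ be the new map. Then $\fa U\subset\operatorname{im}\Theta'+\fn\fa U$, so $\fa U\subset\operatorname{im}\Theta'$ after shrinking. The old solution satisfies the new equation (\ref{linear}) up to an error in $\fn\fa U$. It can therefore be corrected by an element of $\fn(G_0\oplus U)$. Taking the corrected $w_0$ as $\phi(v)$, we again have a witness.

It remains to choose the change in the $\phi(x_i)$. Let $\fc$ be the product of $\fn\fa\fe$ with the ideal of the locus where $G_0$ has embedding codimension greater than $r$. Then $O_1=\Spec G_0\setminus V(\fc)$ contains $\Q$. Let $c=(c_1,\ldots,c_N)$ consist of the products of generators of $\fc$ with $1$ and with algebra generators of $G_0$. Then $O_1$ is identified with the open subset $c\ne0$ of the variety
$$
V=\Spec k[\phi(x),c]\subset\AF^{e+N},
$$
which has dimension $\delta$. Replace $\phi(x)$ by $\phi(x)+Lc$, where $L$ is a general $e\times N$ matrix over $k$.

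This is a general linear projection $V\to\AF^e$. It is finite, since its center misses the points of $V$ at infinity. To identify two given distinct points, or to kill a given tangent line, is either impossible or a condition of codimension $e$ on $L$. Pairs of points of $V$ form a family of dimension $2\delta<e$. Tangent lines at points of $O_1$ form a family of dimension at most $2\delta+r-1<e$. So the projection is injective, and unramified along $O_1$. By Nakayama's lemma it induces surjections on the local rings at the closed points of $O_1$, and hence at all its points.
\end{proof}

We next prepare to produce all the generators of one set $S(h)$ at once. For $n=(n_1,n_2,n_3)\in B^3$ with coprime entries, let $n^\perp=\{a\in B^3\mid a\cdot n=0\}$. For $a,a'\in n^\perp$, define $[a,a']\in B$ by the cross product formula $a\times a'=[a,a']n$. We have
\begin{equation}\label{cramer}
[\ell_1,\ell_2]\,a=[\ell_1,a]\,\ell_2-[\ell_2,a]\,\ell_1\quad\text{for }\ell_1,\ell_2,a\in n^\perp.
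\end{equation}
At a prime not containing all the $n_i$, the module $n^\perp$ is free of rank two and this alternating form is perfect.

\begin{proposition}\label{step}
Suppose given a system of poles with a witness, and $h,h^-\in T$ with $h\ne0$. There exist $n\in B^3$ with coprime entries, $\ell_1,\ell_2,\ell_3\in n^\perp$, $\pi_0\in P_{h^-}$ and $\pi_1,\pi_2\in P_h$ with the following properties.
\begin{enumerate}
\item[1.] The system can be enlarged by two poles whose pairs $(\sigma,p)$ are
$$
(n_3,\ \pi_0)\quad\text{and}\quad\big([\ell_1,\ell_2],\ [\ell_1,\ell_3]\pi_2-[\ell_2,\ell_3]\pi_1\big).
$$
The new ideal $\fj$ lies in the old one, in $(n_1,n_2,n_3)$, and in $([\ell_1,\ell_2],[\ell_1,\ell_3])$.
\item[2.] The enlarged system has a witness, whose $\chi$ is as close as we prescribe to the old one.
\item[3.] For each $\gamma$ in a finite set generating $S(h)$ over $S_0$, there is $a\in n^\perp$ with
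$$
\chi\left(\frac{[\ell_1,a]\pi_2-[\ell_2,a]\pi_1}{[\ell_1,\ell_2]}\right)=t^\gamma.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{adjoin} we may assume that for each such $\gamma$ there is $u_\gamma\in G_h$ with $\psi(u_\gamma)=t^\gamma$. We may then assume that b) of Lemma \ref{move} holds. Call the primes $\fs=B\cap\phi^{-1}(\fq)$, with $\fq\in\Q$, \textit{good}.

We use a standard general position argument, which goes back to Serre. Suppose that a finitely generated $B$-module is free at the good primes, and that a submodule spans a space of dimension at least two in each of its fibers at good primes. Then a general $k$-linear combination of generators of the submodule is nonzero in all these fibers. Indeed, the hypotheses hold for the pullback to an open subset of $\Spec G_0$ containing $\Q$. There the zero locus of a general combination has codimension at least two and misses $\fp$. The same dimension count shows that a module which is free of rank two at the good primes is generated at all of them by three general elements.

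Let $E\subset G_h$ be the $B$-module generated by the $u_\gamma$, $\phi(Q_h)$ and $\phi(Q'_h)$. At a good prime we have $E_\fs=(G_h)_\fq$, so the fiber of $E$ has dimension one. Start with a surjection $E'\to E$ from a free module of rank at least two. As long as the rank is at least three, we can divide $E'$ by an element of the kernel which is nonzero in every good fiber. We arrive at a surjection $E'\to E$ with $E'$ free of rank two at the good primes. It kills the torsion of $E'$, since $E$ embeds in $E_\fs$.

Three general elements of $\operatorname{Hom}_B(E',B)$ identify $E'$ modulo torsion with a submodule $M\subset B^3$ which is a direct summand at the good primes. We thus have a surjection $u:M\to E$. Let $n$ be a vector with coprime entries orthogonal to $M$. At a good prime $\fs$, the orthogonal of $M_\fs$ is a direct summand of rank one. It is generated by $n$, since $B_\fs$ is factorial. So some $n_i$ is outside $\fs$, and $M_\fs=(n^\perp)_\fs$. The submodule
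$$
M^0=u^{-1}\big(C\phi(Q_h)+C\phi(Q'_h)\big)
$$
agrees with $M$ at the good primes.

By b) at $\fp$, there is $w=\alpha+\rho v\in\ker\phi$ with $\alpha,\rho\in B$ and $\phi(\rho)\notin\fp$. Let $\mathcal F$ be the finite set consisting of $\fp$ and the height one primes which contain $\phi(\Delta\rho)$ or at which some $\phi(y_i)$ fails to generate $G_{h_i}$. We make the following choices in order.
\begin{itemize}
\item By a general $k$-linear change of coordinates in $B^3$, arrange that $\phi(n_3)$ lies in no prime of $\mathcal F$.
\item Choose $\ell_1\in M^0$ which is nonzero in every good fiber of $M$.
\item Choose $\ell_3\in M$ with $\phi([\ell_1,\ell_3])\notin\fp$.
\item Choose $\ell_2\in M^0$ such that $\phi([\ell_1,\ell_2])$ lies in no prime of $\mathcal F$ and in no height one prime containing $\phi(n_3[\ell_1,\ell_3])$.
\end{itemize}
The last two choices are possible because $[\ell_1,\cdot\,]:M^0\to B$ is surjective at every good prime.

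Write $u(\ell_i)=\phi(\alpha_iQ_h+\beta_iQ'_h)$ for $i=1,2$, and put
$$
\pi_0=wQ_{h^-},\qquad \pi_1=\alpha_1Q_h+\beta_1Q'_h,\qquad \pi_2=(\alpha_2+w)Q_h+\beta_2Q'_h.
$$
The two new poles have the required form, the coefficients of $v$ being $\rho$ and $\rho[\ell_1,\ell_3]$. Take for the new $\fj$ the product of all the ideals in which it is required to lie. Our choices give (W1) and (W3). For (W2), note that $\phi(\pi_0)=0$. By (\ref{cramer}), the second new $p$ has image $\phi([\ell_1,\ell_2])u(\ell_3)$. Assertion 3 also follows from (\ref{cramer}), on taking $a\in M$ with $u(a)=u_\gamma$.
\end{proof}

For a nonzero $f\in K[v][[y,y']]$, let $\ini(f)\in P\otimes_BK$ be its nonzero homogeneous part of lowest level. A single pole creates no unexpected initial forms.

\begin{lemma}\label{onepole}
Suppose that $(\sigma,\rho,p)$ is a pole with $\sigma\ne0$, and that $\fs$ is a prime of $B$ not containing $\rho$. Let $\tilde p\in P_\fs$ have initial form $p$. Then the initial form of every nonzero element of $P_\fs[\tilde p/\sigma]$ lies in $P_\fs[p/\sigma]$.
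\end{lemma}

\begin{proof}
One coefficient of $p$ is the unit $\rho$, so $\sigma$ and $p$ are coprime in the factorial ring $P_\fs$. By Gauss's lemma, the kernel of the map $P_\fs[X]\to P_\fs[p/\sigma]$ is generated by $\sigma X-p$. Give $X$ the level of $p$, and let $f=F(\tilde p/\sigma)\ne0$. If the lowest homogeneous part $F_0$ of $F$ does not vanish at $p/\sigma$, then $\ini(f)=F_0(p/\sigma)$. Otherwise $F_0=(\sigma X-p)F_1$. Replacing $F$ by $F-(\sigma X-\tilde p)F_1$ then raises its lowest level without changing $f$. This level cannot exceed that of $\ini(f)$, so the process stops.
\end{proof}

\begin{theorem}\label{main}
Let $\Phi\ne0$ be a finitely generated totally ordered abelian group, and let $S$ be a semigroup of nonnegative elements generating $(\ZZ\times\Phi)_{\rm lex}$. Suppose that $S_0$ is finitely generated and spans a subgroup of finite index in $\Phi$, and that each $S_j$ is a finite union of translates of $S_0$. Let $k$ be an algebraically closed field in which this index is invertible.

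Then there is a valuation $\nu$ dominating $R=k[X_1,\ldots,X_d]_{(X_1,\ldots,X_d)}$, with residue field $k$, such that
$$
S^R(\nu)=S\quad\text{and}\quad\gr_\nu(R)\cong k[S].
$$
With the notation of Section 1, we may take $d=e+2r+1+2[H:2\ZZ h_1]$.
\end{theorem}

\begin{proof}
The nonzero elements of $T$ in a class modulo $2h_1$ form a progression $h,h+2h_1,\ldots$, which we call a \textit{chain}. There are $[H:2\ZZ h_1]$ chains. Put $h^-=0$ if $h$ is the first element of its chain, and $h^-=h-h_1$ otherwise. Then $h^-\in T$ and
\begin{equation}\label{levels}
|h^-|<|h|<|(h+2h_1)^-|.
\end{equation}

\textit{The limit map.} List the nonzero elements of $T$ in order of level. Start from the empty system and its witness. At stage $m$, apply Proposition \ref{step} to $h$ and $h^-$, where $h$ is the $m$-th element of the list, and then apply a) of Lemma \ref{move}. We obtain systems of poles, with products $\Delta_m$, rings $A_m$ and maps $\chi_m$.

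We make the successive changes so small that the $\chi_m$ converge to a graded map $\chi:P\to\Lambda$. We can also require that finitely many homogeneous polynomials with nonzero image, selected at each step, keep their orders from then on and in the limit. We select the $x_i$, the $\Delta_m$, and the numerators and denominators in assertion 3 of Proposition \ref{step}. We also select a homogeneous basis of the polynomials of total degree at most $m$ whose images under $\chi_m$ have distinct orders. Then $\chi$ is injective. It extends to an injection $P\otimes_BK\to k((t^\Gamma))$ which respects levels.

\textit{The ring.} For each $h\ne0$ in $T$ we define a pair $F_h=(F_{h1},F_{h2})$ of elements of $K[v][[y,y']]$ by the equations
\begin{equation}\label{recursion}
\ell_i\cdot(F_{h1},F_{h2},\pi_0)=\pi_i+F_{h+2h_1,i},\qquad i=1,2.
\end{equation}
Here $n$, $\ell_i$ and $\pi_i$ are the data attached to $h$. The matrix $L=(\ell_{ij})_{1\le i,j\le2}$ has determinant $n_3[\ell_1,\ell_2]\neq0$, and (\ref{recursion}) is equivalent to
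\begin{equation}\label{solved}
F_h=\frac{\pi_0}{n_3}(n_1,n_2)+L^{-1}\big((\pi_1,\pi_2)+F_{h+2h_1}\big).
\end{equation}
By (\ref{levels}), iterating (\ref{solved}) gives a convergent series $F_h$, whose terms have level at least $|h^-|$. Let $Y$ be the family of the components of the $F_h$, for $h$ the first element of a chain. Then
$$
\nu(f)=\ord\chi(\ini f)
$$
defines a valuation on $K[v][[y,y']]$. We will show that its semigroup on $P[Y]$ is $S$.

\textit{Every element of $S$ is a value.} We have $\nu(x_i)=\theta_i$. By (\ref{recursion}), all the $F_{hi}$ lie in $P[Y]$. Let $\gamma$ and $a$ be as in assertion 3 of Proposition \ref{step}. By (\ref{cramer}), (\ref{levels}) and (\ref{recursion}), the initial form of $a\cdot(F_{h1},F_{h2},\pi_0)$ is the fraction displayed there. So this element has value $\gamma$.

\textit{Every value lies in $S$.} Define polynomial truncations of the $F_h$ by using (\ref{solved}) for the first $m$ elements $h$ of the list, and putting $F_h=0$ for the others. Let $Y^{(m)}$ be the resulting truncation of $Y$. We claim that
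\begin{equation}\label{claim}
\ini(f)\in A_m\quad\text{for every nonzero }f\in P[Y^{(m)}].
\end{equation}
In proving this we write $F_h$ for the truncations. Let $\fs$ be a prime of $B$ not containing the ideal $\fj$ of stage $m$. It contains at most one of the $\sigma_i$. If it contains none, then $Y^{(m)}$ has entries in $P_\fs$, and so $\ini(f)\in P_\fs$.

Suppose that it contains one, attached to $h$. The entries of $Y^{(m)}$ from the other chains lie in $P_\fs$, and so do those of $F_{h+2h_1}$. The matrices $L$ attached to the earlier elements of the chain of $h$ are invertible over $B_\fs$. Hence $P_\fs[Y^{(m)}]=P_\fs[F_h]$. For $a\in B_\fs^3$, put $U(a)=a\cdot(F_{h1},F_{h2},\pi_0)$. By (\ref{recursion}), for $i=1,2$ the element $U(\ell_i)$ lies in $P_\fs$ and differs from $\pi_i$ by terms of level greater than $|h|$. There are two cases.

Suppose first that $n_3\in\fs$. Then $[\ell_1,\ell_2]\notin\fs$, so $\ell_1,\ell_2$ is a basis of $(n^\perp)_\fs$. Choose $c\in B_\fs^3$ with $c\cdot n=1$. As $\ell_1,\ell_2,c$ is a basis of $B_\fs^3$, we have $P_\fs[F_h]=P_\fs[U(c)]$. The vector $a=(0,0,1)-n_3c$ lies in $(n^\perp)_\fs$, and
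$$
n_3U(c)=\pi_0-U(a).
$$
The right side lies in $P_\fs$ and has initial form $\pi_0$, since $|h^-|<|h|$.

Suppose next that $[\ell_1,\ell_2]\in\fs$. Then $n_3$ and $[\ell_1,\ell_3]$ are outside $\fs$, so $\ell_1,\ell_3,(0,0,1)$ is a basis of $B_\fs^3$. Thus $P_\fs[F_h]=P_\fs[U(\ell_3)]$, and
$$
[\ell_1,\ell_2]U(\ell_3)=[\ell_1,\ell_3]U(\ell_2)-[\ell_2,\ell_3]U(\ell_1).
$$
The right side lies in $P_\fs$ and has initial form $[\ell_1,\ell_3]\pi_2-[\ell_2,\ell_3]\pi_1$.

In both cases Lemma \ref{onepole} applies to the pole in question. This proves (\ref{claim}).

Now let $f\in P[Y]$ be nonzero. For $m\gg0$, replacing $Y$ by $Y^{(m)}$ in a polynomial expression for $f$ does not change $\ini(f)$. So $\ini(f)\in A_m$ for all large $m$, and $\chi_m(\ini f)\in\Lambda$ by Lemma \ref{values}. We can write $\ini(f)=g/\Delta_{m_0}^N$ with $g\in P$ and $m_0$ fixed. Since $\chi(\Delta_{m_0})\ne0$, the series $\chi_m(\ini f)$ converge to $\chi(\ini f)$. This limit is thus supported in $S$, and $\nu(f)\in S$.

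\textit{Passage to a polynomial ring.} The ring $k[[y_1]]$ has infinite transcendence degree over $k$. Choose a family $\tau$ in $k[[y_1]]$, indexed like $Y$, which is algebraically independent over the fraction field of $P[Y]$. Then $P[Y+\tau]$ is a polynomial ring in $d$ variables. It has the same initial forms as $P[Y]$, because $\tau$ can be approximated to any level by elements of $P$. So its semigroup is $S$.

Sending $f$ to the leading term of $\chi(\ini f)$ identifies its associated graded ring with $k[S]$. In particular the residue field of $\nu$ is $k$, and its center is a maximal ideal. We localize at this ideal and translate the variables to obtain $R$.
\end{proof}

\begin{corollary}\label{rank2}
Let $S$ be a semigroup of nonnegative elements generating $(\ZZ^2)_{\rm lex}$. The following are equivalent.
\begin{enumerate}
\item[1.] $S=S^R(\nu)$ for a valuation $\nu$ dominating a noetherian local domain $R$, such that the rank one valuation with which $\nu$ is composed has a nonmaximal center.
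\item[2.] $S$ is well ordered and contains an element $(0,l)$ with $l>0$.
\item[3.] For every algebraically closed field $k$ of characteristic zero, $S$ is the semigroup of a valuation with residue field $k$ and distinct centers, dominating $k[X_1,\ldots,X_d]_{(X_1,\ldots,X_d)}$ for some $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
The centers are distinct exactly when $S_0\ne\{0\}$, and value semigroups are well ordered. So 3 implies 1, and 1 implies 2. Assume 2. Then $S_0$ is a nonzero subsemigroup of $\NN$, and so is finitely generated. Each $S_j$ is generated over $S_0$ by its least elements in the classes modulo $(0,l)$. Theorem \ref{main} now gives 3.
\end{proof}

In higher rank, we may allow infinitely many generators in every convex subgroup of rank at least two.

\begin{corollary}
Let $0=\Psi_0\subset\cdots\subset\Psi_n$ be the convex subgroups of $(\ZZ^n)_{\rm lex}$, with $n\ge2$. Let $\Sigma$ be a set of positive elements which meets every $\Psi_i\setminus\Psi_{i-1}$, and which has finitely many elements in each nonzero class of each $\Psi_i/\Psi_{i-1}$. Then the semigroup $S$ generated by $\Sigma$ is the semigroup of a valuation dominating a regular local ring.
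\end{corollary}

\begin{proof}
Choose $\epsilon_i\in\Sigma\cap(\Psi_i\setminus\Psi_{i-1})$. For $2\le i\le n$, let $S^{(i)}$ be generated by $S\cap\Psi_1$, by $\epsilon_1,\ldots,\epsilon_{i-1}$, and by $\Sigma\cap(\Psi_i\setminus\Psi_{i-1})$. It satisfies the hypotheses of Theorem \ref{main} in the group which it generates. So it is realized on a polynomial ring over a field $k$ of characteristic zero, with graded ring $k[S^{(i)}]$.

Give the tensor product of these polynomial rings the product filtration. Each element lies in a tensor product of finite dimensional subspaces, and these have bases with distinct values. It follows that every nonzero element has a finite order, and that the graded ring is the domain $\bigotimes_ik[S^{(i)}]$. So the filtration is that of a valuation, whose semigroup is $\sum_iS^{(i)}=S$. We localize at its center.
\end{proof}

\section{Arbitrary behavior of the tilde function}

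Suppose that $\nu$ has value group $(\ZZ\times\Phi)_{\rm lex}$. The tilde function of \cite[Definition 1.1]{CT2} assigns to a level $j$ the least element $\tilde\jmath$ of $S^R(\nu)$ of that level. It locates the regions in which the polynomial bounds of \cite{CT2} hold. The examples of \cite[Section 2]{CT2}, in which a dense group takes the place of $\ZZ$, show that such a function can rise or fall very quickly. For our groups we can say exactly which functions occur.

\begin{theorem}\label{tilde}
Let $\Phi$ be a finitely generated totally ordered abelian group of rational rank $q\ge1$, and let $f:\NN\to\Phi$ satisfy $f(0)=0$. The following are equivalent.
\begin{enumerate}
\item[1.] Some valuation with value group $(\ZZ\times\Phi)_{\rm lex}$, dominating a noetherian local domain, has $\tilde\jmath=(j,f(j))$ for all $j\in\NN$.
\item[2.] $f(i+j)\le f(i)+f(j)$ for all $i,j\in\NN$.
\end{enumerate}
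When they hold, the ring may be taken to be a localized polynomial ring in $4q+14$ variables over any algebraically closed field, with trivial residue field extension.
\end{theorem}

\begin{proof}
Condition 2 is necessary, since $\tilde\imath+\tilde\jmath$ is a value of level $i+j$. Conversely, choose a basis of $\Phi$ consisting of positive elements. Let $S$ be generated by this basis and the elements $(j,f(j))$. Then $S_j$ is generated over $S_0$ by the finitely many elements $(j,\sum f(j_i))$, where $j=\sum j_i$ is a partition. By 2, its least element is $(j,f(j))$. Theorem \ref{main} applies with $H=\ZZ$, $r=1$, $\delta=2q+3$ and $e=4q+7$, which gives $d=4q+14$.
\end{proof}

In rank one, the Hilbert--Samuel function bounds the rate at which new generators of a value semigroup can appear \cite{C}. There is no such bound from one level to the next, even on a fixed ring and with finitely many generators at each level.

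\begin{example}\label{many}
Let $m_1,m_2,\ldots$ be any sequence of positive integers. There is a rank two valuation with residue field $k$, dominating $k[X_1,\ldots,X_{22}]_{(X_1,\ldots,X_{22})}$, whose semigroup has exactly $m_j$ minimal generators of level $j$ for every $j\ge1$.
\end{example}

\begin{proof}
Order $\Phi=\ZZ^2$ by the embedding $(a,b)\mapsto a+b\sqrt2$, and let $S_0=\{0\}\times\NN^2$. For $j\geq1$, let $S_j$ be generated over $S_0$ by
$$
(j,\,-N_j-a,\,-N_j-b),\qquad a,b\in\NN,\quad a+b=m_j-1.
$$
We choose $N_j$ inductively, so large that
$$
S_i+S_{j-i}\subset(j,1-N_j,1-N_j)+S_0\quad\text{for }0<i<j.
$$
Then $S=\bigcup S_j$ is a semigroup, and the displayed elements are its minimal generators of level $j$. Apply Theorem \ref{main} with $q=2$, $r=1$ and $e=15$.
\end{proof}

\begin{remarks}
1) The hypothesis on $S_0$ in Theorem \ref{main} cannot simply be omitted. If $S_0=\{0\}$, then all elements of the $j$-th power of the maximal ideal have values of level at least $j$. The number of values of level less than $j$ is then bounded by the Hilbert--Samuel function, as in \cite[Section 1]{CT2}.

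2) The hypothesis on the $S_j$ is automatic in Corollary \ref{rank2}. For general value groups, the part of a value semigroup lying over a given value of the composed valuation need not be finitely generated over $S_0$, as examples in \cite{CT1} show. Theorem \ref{main} does not address such semigroups.

3) We have not tried to minimize $d$. By Theorem \ref{tilde}, eighteen variables suffice for all subadditive functions $f:\NN\to\ZZ$ with $f(0)=0$. We do not know the least such number.
\end{remarks}

\end{document}
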